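\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1: }}{\hfill$\Box$\par\medskip}

\newcommand{\fv}{\mathsf{fv}}
\newcommand{\hgt}{\mathsf{ht}}
\newcommand{\rk}{\mathsf{rk}}
\newcommand{\lin}{\mathsf{lin}}
\newcommand{\pat}{\mathsf{pat}}
\newcommand{\diag}{\mathsf{diag}}
\newcommand{\known}{\mathsf{known}}
\newcommand{\reach}{\mathsf{reach}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Horn}{\mathit{Horn}}

\begin{document}
\title{Covering and One-Variable Clauses Modulo XOR:\\
Complexity of Verifying Cryptographic Protocols\\ with Joint Blind Copying}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Seidl and Verma proved that satisfiability of flat and one-variable clauses is
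NEXPTIME-complete, and DEXPTIME-complete in the Horn case. We prove the same
bounds for a much larger class. Terms are taken modulo the theory of XOR, flat
literals give way to covering literals with any depth and any number of
variables, and up to three predicates may be closed under XOR. In particular,
secrecy for protocols with single blind copying and XOR is DEXPTIME-complete,
where the best previous upper bound was 3-DEXPTIME. Satisfiability becomes
undecidable if a fourth predicate is closed under XOR, or if any one of the three
conditions defining covering literals is dropped.
\end{abstract}

\section{Introduction}

Secrecy of a cryptographic protocol, for an unbounded number of sessions, can be
phrased as satisfiability of a set of first order
clauses~\cite{blanchet,cc,weidenbach}. The general problem is undecidable, so one
looks for classes of clauses that describe realistic protocols and whose
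complexity can be determined. Many protocols use exclusive or (XOR), whose
algebraic laws have to be part of such a description. For a bounded number of
sessions, insecurity in the presence of XOR is still in NP~\cite{ckrt}. For an
unbounded number the known bounds have been far apart.

Comon-Lundh and Cortier~\cite{cc} introduced protocols with single blind copying,
in which a step handles at most one piece of unknown data, and modeled them by a
decidable class $\mathcal C$ of clauses. Seidl and Verma~\cite{sv} showed that
satisfiability for $\mathcal C$ is NEXPTIME-complete, and DEXPTIME-complete for
Horn clauses. Two extensions have been studied. The first adds XOR. Here the
procedure of~\cite{cc} is non-elementary, and Seidl and Verma~\cite{svxor}
obtained a 3-DEXPTIME bound for the Horn clauses that model protocols. The second
allows several pieces of data to be copied jointly, using $k$-variable clauses
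restricted in the style of the class $\mathcal S^+$ of~\cite{fltz}. For Horn
clauses without XOR, and for each fixed $k$, this is in DEXPTIME~\cite{svk}. We
know of no better bounds for either extension.

We show that both extensions can be made together, with no bound on $k$, at no
cost in complexity. We define classes $\D_m$ of clause sets modulo XOR, where $m$
bounds the number of predicates closed under XOR. Already $\D_0$ contains
$\mathcal C$ and $\mathcal S^+$, and protocols with XOR need $\D_1$. For
$m\le 3$, satisfiability for $\D_m$ is NEXPTIME-complete
(Theorem~\ref{th:main}), and it is DEXPTIME-complete for Horn clauses
(Theorem~\ref{th:horn}). Secrecy with XOR and single or joint blind copying is
therefore DEXPTIME-complete (Theorem~\ref{th:secrecy}). For $m\ge4$,
satisfiability is undecidable (Theorem~\ref{th:four}).

Our upper bounds do not use resolution. We assemble a Herbrand model from local
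pieces, in the manner of the mosaic method~\cite{nemeti}. A piece has exponential
size, so there are doubly exponentially many pieces. The main observation is
that, outside a fixed ground part, a piece shares only polynomially many terms
with the pieces before it. Hence exponentially many pieces suffice. As in the
work of K\"usters and Truderung~\cite{kt}, terms are considered modulo the span
of the ground subterms of the input. Predicates closed under XOR are subspaces,
and we handle them by linear algebra. The number three comes from the classical
classification of triples of subspaces.

\medskip\noindent{\bf Outline:}
Section~\ref{sec:clauses} defines the classes $\D_m$, and
Section~\ref{sec:protocols} relates them to protocols.
Section~\ref{sec:terms} bounds the overlap between pieces, and
Section~\ref{sec:patterns} provides the linear algebra. The two are combined in
Section~\ref{sec:glue} to obtain the NEXPTIME bound. Section~\ref{sec:horn}
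treats Horn clauses, and Section~\ref{sec:undec} contains the undecidability
results.

\section{Clauses Modulo XOR}
\label{sec:clauses}

Terms are built from variables, finitely many \emph{free} function symbols, and
the symbols $+$ and $0$. They are taken modulo associativity and commutativity of
$+$ and the equations $x+0=x$ and $x+x=0$. We identify a term with its normal
form, which is computable in polynomial time. Terms then form a vector space over
$\F$. A basis consists of the variables and the \emph{standard} terms
$f(t_1,\ldots,t_k)$, where $f$ is free. The basis elements in the expansion of
$t$ are its \emph{summands}. The \emph{subterms} of $t$ are obtained from $t$ by
repeatedly passing to a summand, or to an argument of a standard term. The
subterms of a literal, clause or clause set are those of the arguments of its
atoms. We write $\fv(M)$ for the set of variables of $M$. Substitutions are
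written on the right, and they act linearly.

A clause is a disjunction of literals $A$ or $-A$, where $A$ is an atom. It is
\emph{Horn} if at most one literal is positive. There is no equality predicate.
An interpretation is a vector space over $\F$ with arbitrary functions for the
free symbols and arbitrary relations for the predicates. A satisfiable clause set
has a Herbrand model, whose domain is the space of ground terms, over any
signature containing its symbols.

A term or literal $M$ is \emph{covering} for a set $Y$ of variables if:
\begin{itemize}
\item[(V1)] $\fv(M)=Y$, and $\fv(s)=Y$ for every non-ground standard subterm $s$
of $M$;
\item[(V2)] a subterm of $M$ that has a variable as a summand is that variable;
\item[(V3)] the non-ground standard summands of any subterm of $M$ have pairwise
distinct head symbols.
\end{itemize}
If $+$ does not occur then (V2) and (V3) hold trivially. A clause $C$ is
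\emph{admissible} if each of its literals has at most one variable or is covering
for $\fv(C)$. Thus all one-variable clauses are admissible, however they use $+$.
So is the clause
\[
P\bigl(f(x,\,g(x,y,z)+h(a,g(z,y,x)))\bigr)\lor -P'(x+h(x+a,x))\lor -P''(z,x,y).
\]
The \emph{XOR clause} of a unary predicate $I$ is $I(x+y)\lor -I(x)\lor -I(y)$.
The class $\D_m$ consists of the finite sets made of admissible clauses and at
most $m$ XOR clauses. Its Horn fragment is $\D_m\Horn$.

The clauses of the class $\mathcal C$ of~\cite{cc,sv}, in particular flat
clauses, are admissible. A clause set without $+$ and $0$ is satisfiable modulo
XOR iff it is satisfiable in the usual sense: map a large enough vector space
onto a model and lift the functions and relations. Hence, by~\cite{sv},
satisfiability is NEXPTIME-hard for $\D_0$ and DEXPTIME-hard for $\D_0\Horn$.

\begin{lemma}
\label{lem:normal}
From a set in $\D_3$ one can compute in polynomial time a set $S$ of admissible
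clauses with unary predicates, among them $I_1,I_2,I_3$, such that the given set
is satisfiable iff $S$ has a model in which $I_1,I_2,I_3$ are subspaces. Horn
sets yield Horn sets. Moreover:
\begin{itemize}
\item[(N1)] in a clause $C\in S$ with several variables, the argument of each
atom is a variable, is ground, or is covering for $\fv(C)$;
\item[(N2)] for each free symbol $f$, including constants, $S$ contains the
tautology $I_1(f(x_1,\ldots,x_k))\lor -I_1(f(x_1,\ldots,x_k))$.
\end{itemize}
\end{lemma}
\begin{proof}
In admissible clauses with several variables, replace each atom $A$ with exactly
one variable $x$ by $P_A(x)$, and add the two one-variable clauses expressing
$A\leftrightarrow P_A(x)$. Then replace each atom $P(t_1,\ldots,t_k)$ with
$k\ne1$ by $P'(f_P(t_1,\ldots,t_k))$. The symbols $P_A,P',f_P$ are fresh. The
second step preserves satisfiability because $f_P$ is injective in Herbrand
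models.

The XOR clause of $I$ says that $I$ is empty or a subspace. Take a fresh $I_l$,
intended to be $I\cup\{0\}$, and replace the XOR clause by
$I_l(x)\lor -I(x)$, $\;I(0)\lor -I(x)$ and $I(x)\lor -I(0)\lor -I_l(x)$.
Finally add the tautologies.
\end{proof}

\section{Cryptographic Protocols}
\label{sec:protocols}

We use the protocol model of~\cite[Section~3]{sv}, with messages taken modulo
XOR. A protocol has finitely many ground initial states and finitely many rules
\[
s:\mathsf{recv}(M)\;\rightarrow\; s':\mathsf{send}(N).
\]
The terms $s,s'$ record the control point and the memory of an agent. The number
of sessions is unbounded, and the finitely many nonces are reused. An initial
state $s$ gives the clause $\reach(s)$, and a rule gives the clauses
\[
\known(N)\lor -\reach(s)\lor -\known(M),\qquad
\reach(s')\lor -\reach(s)\lor -\known(M).
\]
The initial knowledge of the adversary, and his ability to encrypt, decrypt, pair
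and unpair, are expressed by flat and one-variable Horn clauses. We add the XOR
clause of $\known$. A ground message $M$ is secret iff these clauses together
with $-\known(M)$ are satisfiable.

Single blind copying means that each rule has at most one variable. More
generally, call a protocol \emph{admissible} if in each rule each of $s,s',M,N$
has at most one variable or is covering for the variables of the rule. For
example, an agent may receive $\{\langle a,\langle x,y\rangle\rangle\}_k$ and
answer with $\{\langle y,x\rangle\}_{k'}+h(x,y)$. The clauses of an admissible
protocol are in $\D_1\Horn$. The lower bound of~\cite{sv} is not affected by XOR:

\begin{theorem}
\label{th:hard}
Secrecy for protocols with single blind copying is DEXPTIME-hard when the
adversary can apply XOR.
\end{theorem}
\begin{proof}
The reduction in~\cite[Theorem~1]{sv} starts from the definite clauses of an
alternating pushdown system, for which derivability of a ground atom is
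DEXPTIME-hard. It encodes $P(t)$ as $\{\langle P,t\rangle\}_k$ for a secret key
$k$. Each clause becomes a rule that receives the encoded premises, paired if
there are two, and sends the encoded conclusion. So the adversary learns the
encodings of all derivable atoms.

For the converse, call a ground term \emph{harmless} if each of its summands
either encodes a derivable atom, or differs from $k$ and has only harmless
arguments. The key $k$ is not harmless, so a harmless term $\{M\}_k$ encodes a
derivable atom. It follows that the rules and all operations of the adversary,
including XOR, produce harmless messages from harmless ones.
\end{proof}

\section{Covering Terms: Small Interfaces}
\label{sec:terms}

Until the end of Section~\ref{sec:horn} we fix a set $S$ as in
Lemma~\ref{lem:normal}. In a \emph{model} of $S$ the predicates $I_1,I_2,I_3$ are
required to be subspaces. Let $n\ge2$, linear in the size of $S$, bound the
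number of symbols and of clauses, the arities, and the number of pairs $(C,t)$
with $C\in S$ and $t$ a subterm of $C$. ``Exponential'' means $2^{n^{O(1)}}$.

Let $G$ be the set of ground standard subterms of $S$, and let $K$ be its span.
Then $\dim K\le n$, all free constants are in $G$, and the arguments of members
of $G$ are in $K$. The \emph{height} of ground terms is defined as follows, with
$\max\emptyset=0$. Members of $G$ have height $0$. Any other standard term
$f(u_1,\ldots,u_k)$ has height $1+\max_i\hgt(u_i)$. The height of a sum is the
greatest height of a summand. Thus $K$ is the set of terms of height $0$, and
there are finitely many terms of each height. For a ground substitution $\sigma$
with finite domain let $\hgt(\sigma)=\max_x\hgt(x\sigma)$. Induction on a subterm
$t$ of $S$ gives:
\begin{equation}
\label{eq:skeleton}
\parbox{0.85\linewidth}{every standard subterm of $t\sigma$ of height greater
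than $\hgt(\sigma)$ equals $s\sigma$ for a non-ground standard subterm $s$ of
$t$.}
\end{equation}
The \emph{rank} $\rk(t)$ of an arbitrary term is the nesting depth of its
non-ground standard subterms. It is $0$ if there are none.

We group the ground instances of clauses by the values of their variables. For
$0\le j\le n$ let $Z_j=\{z_1,\ldots,z_j\}$ be a set of new variables, and put
\[
E_0=K,\qquad E_1=K\cup(z_1+K),\qquad E_j=K\cup Z_j\quad(j\ge2).
\]
A \emph{$j$-node} is a ground substitution $\nu$ on $Z_j$ of the following kind.
\begin{itemize}
\item The only $0$-node is the empty substitution, called the \emph{root}.
\item For $j=1$, the term $z_1\nu$ is non-zero and has no summand in $G$.
\item For $j\ge2$, the terms $z_1\nu,\ldots,z_j\nu$ are distinct, lie outside
$K$, are not all congruent modulo $K$, and are listed according to a fixed total
order on ground terms.
\end{itemize}
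For every tuple of at most $n$ ground terms there is exactly one node $\nu$, say
a $j$-node, such that the tuple is $(e_1\nu,\ldots,e_k\nu)$ with all $e_i\in E_j$
and with every variable of $Z_j$ occurring in some $e_i$. We call $\nu$ the
\emph{node of the tuple}.

A \emph{$j$-instance} is a pair $(C,\theta)$ with $C\in S$ and
$\theta:\fv(C)\to E_j$ such that every variable of $Z_j$ occurs in some
$x\theta$. Let $S_j$ be the set of the resulting clauses $C\theta$. Let $L_j$
consist of $E_j$ and all terms $t\theta$, where $(C,\theta)$ is a $j$-instance
and $t$ is a subterm of $C$. These sets have exponential size. The ground
instances of $S$ are exactly the clauses in the sets $S_j\nu$, for $\nu$ a
$j$-node.

We also need the terms that can be built on top of a node. Let $T_0=V_0$ be the
space of ground terms. For $j\ge1$ let $B_j,V_j,T_j$ be the least sets such that:
\begin{itemize}
\item $B_j$ contains every standard term $b$ with $\fv(b)=Z_j$ whose arguments
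are in $T_j$;
\item $V_j$ is the span of $G\cup B_j$ if $j\ge2$, and $V_1$ is the span of
$G\cup B_1\cup\{z_1\}$;
\item $T_j=V_j\cup Z_j$.
\end{itemize}
Each $t\in T_j$, $j\geq 1$, is uniquely a sum of distinct members of $B_j$ and
one member of $E_j$. If $b\in B_j$ has rank $1$ and $\nu$ is a $j$-node, then
$\nu$ is the node of the tuple of arguments of $b\nu$. Call $t\in T_j$
\emph{small} if it has at most $n$ subterms in $B_j$. A small term is described
by $O(n^3)$ bits, by listing these subterms in order of rank, and it has at most
exponential size when written out.

\begin{lemma}
\label{lem:eval}
Let $j\ge1$ and let $\nu$ be a $j$-node of height $h$.
\begin{itemize}
\item[(a)] $L_j\subseteq T_j$. If $(C,\theta)$ is a $j$-instance, then $\theta$
maps the non-ground standard subterms of $C$ into $B_j$, and it does not identify
two of them that are summands of the same subterm.
\item[(b)] The map $t\mapsto t\nu$ is injective on $T_j$. If $t\in T_j$ has rank
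$0$ then $t\in E_j$ and $\hgt(t\nu)\le h$. Otherwise $\hgt(t\nu)=h+\rk(t)$.
\item[(c)] If $b\in B_j$ is a summand (a subterm) of $t\in T_j$, then $b\nu$ is a
summand (a subterm) of $t\nu$.
\end{itemize}
\end{lemma}

Matching modulo XOR need not have a unique solution. For instance $g(f(x)+f(x+a))$
takes the same value at $u$ and at $u+a$. But there are few solutions:

\begin{lemma}
\label{lem:match}
For each ground term $w$ there are at most $2n^3$ pairs $(C,\sigma)$, with
$C\in S$ and $\sigma$ a ground substitution on $\fv(C)$, such that $w=s\sigma$
for some non-ground standard subterm $s$ of $C$.
\end{lemma}

Both lemmas are proved in Appendix~\ref{app}. Now enumerate all nodes by
increasing height, putting the $1$-nodes first among those of equal height. The
root comes first. For a $j$-node $\nu$ with $j\ge1$, let $U(\nu)$ be the union of
the sets $L_{j'}\nu'$ over all earlier nodes $\nu'$, where $\nu'$ is a $j'$-node.
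The \emph{interface} of $\nu$ is
\[
A(\nu)=\{t\in T_j\setminus K\mid t\nu\in U(\nu)\}.
\]
An earlier $j'$-node $\nu'$ \emph{touches} $\nu$ if $L_{j'}\nu'$ meets
$(V_j\setminus K)\nu$.

\begin{lemma}
\label{lem:interface}
Let $j\ge1$ and let $\nu$ be a $j$-node of height $h$.
\begin{itemize}
\item[(a)] $U(\nu)$ contains all standard ground terms of height at most $h$, and
all summands of its own members. If $j\ge2$ then $Z_j\subseteq A(\nu)$.
\item[(b)] If the $j'$-node $\nu'$ touches $\nu$, then $\hgt(\nu')<h$, and there
is $\rho:Z_j\to L_{j'}+K$ with $\nu=\rho\nu'$, $T_j\rho\subseteq T_{j'}$ and
$V_j\rho\subseteq V_{j'}$. If $j\ge2$ then $Z_j\rho\subseteq L_{j'}$.
\item[(c)] $A(\nu)$ has at most $3n^4$ members, and all of them are small.
\end{itemize}
\end{lemma}
\begin{proof}
(a) We have $K\subseteq L_0$. Let $w\notin G$ be standard of height at most $h$.
The node $\nu'$ of its tuple of arguments has height less than $h$, and
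$w\in L_{j'}\nu'$ by (N2). This proves the first claim. By~(\ref{eq:skeleton}), a
summand of height greater than $h$ of a member of an earlier set $L_{j'}\nu'$ is
again in that set. If $j\ge2$ then $z_i\nu\in E_1\nu'$ for a $1$-node $\nu'$ of
height at most $h$, and $\nu'$ is earlier than $\nu$.

(b) Let $h'=\hgt(\nu')\le h$ and $t\nu\in L_{j'}\nu'$ with $t\in V_j\setminus K$.

Suppose first that $\rk(t)>0$. Take a subterm $b\in B_j$ of $t$ of rank $1$. By
Lemma~\ref{lem:eval}, $b\nu$ is a subterm of $t\nu$ of height $h+1$.
By~(\ref{eq:skeleton}), $b\nu=s\theta\nu'$ for a $j'$-instance $(C,\theta)$ and a
non-ground standard subterm $s$ of $C$. So the arguments of $b\nu$ are in
$L_{j'}\nu'$. If $h'=h$, then $j'\ge1$ and $s\theta\in B_{j'}$ has rank $1$. Then
both $\nu$ and $\nu'$ are the node of this tuple of arguments, which is
impossible.

Suppose next that $\rk(t)=0$. Then $j=1$, and $t\nu\in z_1\nu+K$ has height $h$.
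If $h'=h$, then $\nu'$ is a $1$-node by the choice of the enumeration, and
$t\nu\in z_1\nu'+K$ by Lemma~\ref{lem:eval}(b). Again $\nu'=\nu$, which is
impossible.

Hence $h'<h$. In both cases $L_{j'}\nu'$ contains all the $z_i\nu$ if $j\ge2$,
and it meets $z_1\nu+K$ if $j=1$. This gives $\rho$. The two inclusions are
trivial for $j'=0$, so let $j'\ge1$. A term of $T_{j'}$ whose value under $\nu'$
has height greater than $h'$ has positive rank. It therefore lies in $V_{j'}$ and
contains all of $Z_{j'}$. For $j=1$ this shows $z_1\rho\in V_{j'}$. Now use
induction on the rank. If $b\in B_j$, then the arguments of $b\rho$ are in
$T_{j'}$, and one of them has a value of height at least $h$. So
$b\rho\in B_{j'}$. The claim for sums follows by linearity.

(c) Fix a summand $w$ of height $h$ of some $z_i\nu$, and let
$t\in A(\nu)\cap V_j$. Then $w$ is a subterm of $t\nu$. This is clear if $t$ has
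rank $0$, and otherwise $w$ is a summand of an argument of the term $b\nu$ above.
By (b), $t\nu=t'\sigma$ for a subterm $t'$ of some $C\in S$ and a ground $\sigma$
on $\fv(C)$ with $\hgt(\sigma)<h$. By~(\ref{eq:skeleton}) and
Lemma~\ref{lem:match} there are at most $2n^3$ possible pairs $(C,\sigma)$. So
there are at most $2n^4$ possible values $t\nu$, and $t\nu$ determines $t$. The
subterms of $t$ in $B_j$ give distinct standard subterms of $t'\sigma$ of height
greater than $h$, so $t$ is small by~(\ref{eq:skeleton}). The remaining members
of $A(\nu)$ are in $Z_j$.
\end{proof}

\section{XOR Clauses: Patterns of Three Subspaces}
\label{sec:patterns}

A \emph{system} is a vector space $R$ over $\F$ with three subspaces
$R^1,R^2,R^3$. Let $N_1,\ldots,N_8$ be the eight systems of dimension $1$, and
let $N_9$ be the plane with its three lines. We use the following classical fact:
\emph{every system, of any dimension, is isomorphic to a direct sum of copies of
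$N_1,\ldots,N_9$.} See~\cite[Appendix~1]{ringel} for the list. The passage to
infinite dimension is a case of the theorem that, over an artinian ring of finite
representation type, every module is a direct sum of finitely generated
modules~\cite{rt}.

A \emph{frame} consists of a system $R$ of dimension at most $20(n+1)$ and a set
$\N\subseteq\{1,\ldots,9\}$. Relative to a frame, a \emph{pattern} on a
finite-dimensional space $X$ is a tuple $p=(\pi,(\Lambda_i)_{i\in\N})$. Here
$\pi:X\to R$ is linear, and $\Lambda_i$ is a subspace of the space $\Hom(X,N_i)$
of all linear maps. Using bases, a pattern is stored in space polynomial in $n$
and $\dim X$. It determines three subspaces of $X$:
\[
p^l=\{t\in X\mid \pi(t)\in R^l,\text{ and }\lambda(t)\in N_i^l
\text{ for all }i\in\N,\ \lambda\in\Lambda_i\}.
\]
The \emph{pullback} of $p$ along a linear map $\rho:Y\to X$ is
$\rho^*p=(\pi\circ\rho,(\Lambda_i\circ\rho)_i)$. It satisfies
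$(\rho^*p)^l=\rho^{-1}(p^l)$. Restriction is pullback along an inclusion.

\begin{lemma}
\label{lem:glue}
Let $W$ and $X$ be finite-dimensional subspaces of a vector space. If a pattern
on $W$ and a pattern on $X$ have the same restriction to $W\cap X$, then both are
restrictions of one pattern on $W+X$.
\end{lemma}
\begin{proof}
The two maps into $R$ have a common linear extension. Let $\Lambda_i$ consist of
the linear maps $W+X\to N_i$ whose restrictions to $W$ and to $X$ lie in the two
given spaces. Each map in either given space agrees on $W\cap X$ with a map in
the other, and so extends to a member of $\Lambda_i$.
\end{proof}

\begin{lemma}
\label{lem:pat}
For every system $H$ there is a frame, and for every linear map $\alpha$ from a
finite-dimensional space $X$ to $H$ there is a pattern $\pat(\alpha)$ on $X$,
such that:
\begin{itemize}
\item[(a)] $\pat(\alpha)^l=\alpha^{-1}(H^l)$, and
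$\pat(\alpha\circ\rho)=\rho^*\pat(\alpha)$ for linear $\rho$;
\item[(b)] if $\dim X\le n$, then every pattern on $X\oplus\F z$ that restricts
to $\pat(\alpha)$ is $\pat(\alpha')$ for some linear extension $\alpha'$ of
$\alpha$.
\end{itemize}
If $H$ is the direct power of a system with exponent $2n+2$, we can take $R=0$.
\end{lemma}
\begin{proof}
Decompose $H$. Let $\N$ be the set of those $i$ for which $N_i$ occurs at least
$2n+2$ times, and let $R$ be the sum of all summands $N_i$ with $i\notin\N$. In a
direct power as stated there are no such summands, if all factors are decomposed
in the same way. Let $\pi$ be the $R$-component of $\alpha$. For $i\in\N$ let
$\lambda_{i,k}:X\to N_i$ be the components of $\alpha$ in the copies of $N_i$,
and let $\Lambda_i$ be their span. Then (a) is immediate.

For (b), let $(\pi',(\Lambda'_i)_i)$ be the given pattern. Take $\pi'$ as the
$R$-component of $\alpha'$, and fix $i\in\N$. The restriction map
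$\Lambda'_i\to\Lambda_i$ is onto, so it has a linear section $e$. Its kernel is
spanned by two maps $\mu_1,\mu_2$, possibly zero, because $\dim N_i\le2$. As
$\dim\Lambda_i\le2n$, there are two indices $k_1,k_2$ such that the other
$\lambda_{i,k}$ still span $\Lambda_i$. Take the $e(\lambda_{i,k})$ as the
components of $\alpha'$, adding $\mu_1$ and $\mu_2$ at $k_1$ and $k_2$
respectively. These maps extend the $\lambda_{i,k}$ and span $\Lambda'_i$, and
only finitely many of them are non-zero.
\end{proof}

\section{Combination: Gluing Local Models}
\label{sec:glue}

Fix a frame. For a finite set $D\subseteq T_j$ let $\lin(D)$ be the span of $K$,
of $D\cap V_j$ and, if $j=1$, of $z_1$. The index $j$ will be clear from the
context. A \emph{type} is a set of predicates of $S$. A \emph{diagram} on $D$ is
a pair $(\tau,p)$, where $\tau$ assigns a type to each term of $D$ and $p$ is a
pattern on $\lin(D)$. The atom $P(t)$ \emph{holds} in it if $P\in\tau(t)$.

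Let $A\subseteq T_j$ be finite and let $\rho$ be a substitution on $Z_j$. Suppose
that $\tau$ assigns types to a set containing $A\rho$, and that $p$ is a pattern
on a space containing $\lin(A)\rho$. The \emph{pullback} $\rho^*(\tau,p)$ is the
diagram on $A$ with types $t\mapsto\tau(t\rho)$ and pattern $\rho^*p$. We write
$M|_A$ for the restriction of a diagram $M$ to $A$. A \emph{link} from $A$ to a
finite set $D\subseteq T_{j'}$ is a substitution $\rho:Z_j\to D+K$ with
$A\rho\subseteq D$ and $\lin(A)\rho\subseteq\lin(D)$.

A \emph{state} is a triple $\xi=(j,A,d)$, where $1\le j\le n$, $A$ is a set of at
most $3n^4$ small terms of $T_j$, and $d$ is a diagram on $A$. A state has a
description of polynomial size, so there are exponentially many states. Put
$D_\xi=A\cup L_j$. We also use the index $\xi=0$ for the root, with $j=0$ and
$D_0=L_0$. Given a pattern $p_K$ on $K$, two kinds of states describe nodes that
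nothing touches.
\begin{itemize}
\item A \emph{free state} has $j=1$ and $A=\emptyset$. Its pattern is any pattern
on $K\oplus\F z_1$ that restricts to $p_K$.
\item For $2\le j\le n$, the \emph{tuple state} $[\tau_1,\ldots,\tau_j]$ has
$A=Z_j$. It gives $z_i$ the type $\tau_i$, and its pattern on $\lin(Z_j)=K$ is
$p_K$.
\end{itemize}

A \emph{certificate} consists of a frame, a pattern $p_K$ on $K$, a set $\A$
consisting of $0$ and some states, and a diagram $M_\xi$ on $D_\xi$ for each
$\xi\in\A$, such that the following conditions hold.
\begin{itemize}
\item[(C1)] Each $M_\xi=(\tau,p)$ satisfies the clauses of $S_j$, read
propositionally. For $t\in D_\xi\cap V_j$ and $l=1,2,3$ we have $I_l\in\tau(t)$
iff $t\in p^l$. If $\xi=(j,A,d)$ then $M_\xi|_A=d$.
\item[(C2)] All $M_\xi$ give the same types to the terms of $K$, and their
patterns restrict to $p_K$.
\item[(C3)] If $\xi\in\A$, $j$ and $A$ are as in the definition of a state, and
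$\rho$ is a link from $A$ to $D_\xi$, then $(j,A,\rho^*M_\xi)\in\A$.
\item[(C4)] $\A$ contains every tuple state whose types all occur in the diagrams
$M_\xi$.
\item[(C5)] $\A$ contains every free state.
\end{itemize}
A certificate has exponential size. There are exponentially many links, and each
test is linear algebra in a space of exponential dimension. So the conditions can
be checked in exponential time.

Let $H$ be a model of $S$. We regard it as a system with the subspaces
$I_1,I_2,I_3$, and fix a frame and patterns by Lemma~\ref{lem:pat}. A
\emph{valuation} $\alpha:Z_j\to H$ defines a diagram $\diag_D(\alpha)$ on each
finite $D\subseteq T_j$. The type of $t$ is the set of predicates true of the
value of $t$, and the pattern is that of the evaluation map $\lin(D)\to H$. If
$\rho$ is a link from $A$ to $D$, and $\rho\alpha$ is the valuation that sends
$z$ to the value of $z\rho$, then
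\begin{equation}
\label{eq:pull}
\rho^*\diag_D(\alpha)=\diag_A(\rho\alpha).
\end{equation}

\begin{lemma}
\label{lem:complete}
If $S$ has a model then it has a certificate.
\end{lemma}
\begin{proof}
Let $p_K$ be the pattern of the evaluation map $K\to H$. Let $\A$ consist of $0$
and all states of the form $(j,A,\diag_A(\alpha))$. For each such state $\xi$
choose one such $\alpha$, and put $M_\xi=\diag_{D_\xi}(\alpha)$. For the root use
the empty valuation. Conditions (C1) and (C2) hold because $H$ is a model and by
Lemma~\ref{lem:pat}(a). Condition (C3) follows from~(\ref{eq:pull}). Every type
in a diagram $M_\xi$ is the type of an element of $H$, which gives (C4).
Lemma~\ref{lem:pat}(b) with $X=K$ gives (C5).
\end{proof}

\begin{lemma}
\label{lem:sound}
If $S$ has a certificate then it has a model.
\end{lemma}
\begin{proof}
We process the nodes in the order of Section~\ref{sec:terms}. Let $U$ be the
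union of the sets $L_j\nu$ over the nodes processed so far, and let $W$ be its
span. We maintain types $\tau$ on $U$ and a pattern $p$ on $W$, which are only
ever extended. The invariant is that each processed node $\nu$ has an index
$\xi(\nu)\in\A$ with
\[
\nu^*(\tau,p)=M_{\xi(\nu)}\quad\text{on }D_{\xi(\nu)}.
\]
This index is $0$ for the root, and has the form $(j,A(\nu),d)$ for any other
$j$-node. We begin with $(\tau,p)=M_0$.

Let the next node be the $j$-node $\nu$, so that $U=U(\nu)$, and let $A=A(\nu)$.
By Lemma~\ref{lem:interface}(a), the standard terms in $U$ form a basis of $W$,
and $\lin(A)\nu\subseteq W$. Let $d=\nu^*(\tau,p)$ on $A$. Then $\xi=(j,A,d)$ is
a state by Lemma~\ref{lem:interface}(c).

We first show that $\xi\in\A$. If no node touches $\nu$, then
$A\cap V_j=\emptyset$. So $\xi$ is a free state if $j=1$, and a tuple state if
$j\ge2$. Every value of $\tau$ occurs in the certificate, so (C5) or (C4)
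applies.

Otherwise let $\nu'$ be the \emph{last} node that touches $\nu$. Let it be a
$j'$-node with index $\xi'$, and take $\rho$ from Lemma~\ref{lem:interface}(b).
Consider $t\in A\cap V_j$. We have $t\rho\in V_{j'}\setminus K$ and
$t\rho\nu'=t\nu\in U$. By the choice of $\nu'$, the term $t\nu$ lies in
$L_{j'}\nu'$, or else $\nu'$ is not the root and $t\nu\in U(\nu')$. In the first
case $t\rho\in L_{j'}$, because $\nu'$ is injective on $T_{j'}$. In the second
case $t\rho\in A(\nu')$. So $t\rho\in D_{\xi'}\cap V_{j'}$. Moreover
$Z_j\rho\subseteq L_{j'}$ if $j\ge2$, and $z_1\rho\in(L_{j'}\cap V_{j'})+K$ if
$j=1$. Hence $\rho$ is a link from $A$ to $D_{\xi'}$. As $\nu=\rho\nu'$, the
invariant gives $d=\rho^*M_{\xi'}$, and $\xi\in\A$ by (C3).

Now we extend $(\tau,p)$ by $M_\xi$, using that $\nu$ is injective on $T_j$. For
$t\in D_\xi$, give $t\nu$ the type of $t$ in $M_\xi$. If $t\nu$ was already in
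$U$ then $t\in A\cup K$, and its type does not change, by (C1) and (C2).
Transport the pattern of $M_\xi$ to $X=\lin(D_\xi)\nu$. We claim that
\[
W\cap X=\lin(A)\nu .
\]
The inclusion $\supseteq$ is clear. Let $t\in\lin(D_\xi)$ with $t\nu\in W$. If
$b\in B_j$ is a summand of $t$, then $b\nu$ is a summand of $t\nu$ by
Lemma~\ref{lem:eval}(c). So $b\nu\in U$ and $b\in A$. The rest of $t$ lies in
$E_j\cap V_j\subseteq\lin(A)$. This proves the claim. Since $M_\xi|_A=d$, the two
patterns agree on $W\cap X$. Lemma~\ref{lem:glue} gives a common extension to
$W+X$, which is the span of $U\cup L_j\nu$. The invariant holds with
$\xi(\nu)=\xi$.

Every ground term lies in $K$ or in $E_1\nu$ for a $1$-node $\nu$, so it
eventually receives a type. This defines a Herbrand interpretation. By (C1) it
satisfies all sets $S_j\nu$, hence $S$. Applying (C1) at the root and at the
$1$-nodes shows that $I_l$ is the union of the increasing chain of subspaces
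$p^l$. So $I_l$ is a subspace.
\end{proof}

To decide satisfiability we guess a certificate and check it. With
Lemma~\ref{lem:normal} and the lower bound of Section~\ref{sec:clauses} we obtain:

\begin{theorem}
\label{th:main}
For $0\le m\le3$, satisfiability modulo XOR for the class $\D_m$ is
NEXPTIME-complete.
\end{theorem}

\section{The Horn Case}
\label{sec:horn}

Let $S$ be Horn. We now compute a certificate by saturation. Only frames with
$R=0$ are used, so a pattern is just a family $(\Lambda_i)_{i\in\N}$. Order the
diagrams on $D$ by letting $d\le d'$ if $\tau(t)\subseteq\tau'(t)$ for all
$t\in D$ and $\Lambda_i\supseteq\Lambda'_i$ for all $i\in\N$. Patterns alone are
ordered in the same way. Thus larger diagrams carry more positive information,
and pullback is monotone. A strictly increasing chain has length polynomial in
$n$ and $|D|$.

Given a link $\rho$ from $A$ to $D$, a diagram $d'$ on $A$ and a diagram $M$ on
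$D$, there is a least $M'\ge M$ with $\rho^*M'\ge d'$. To obtain it, add the type
of each $t\in A$ in $d'$ to the type of $t\rho$, and keep only those
$\lambda\in\Lambda_i$ with $\lambda\circ\rho\in\Lambda'_i$. We say that $M$ is
\emph{raised} to $M'$.

Fix $\N$ and a pattern $p_K$ on $K$. The procedure maintains a set of \emph{live}
indices $\xi$, each with a diagram $M_\xi$ on $D_\xi$. At the start $0$ and the
free states are live, and $M_0$ is the least diagram whose pattern restricts to
$p_K$. When a state $\xi=(j,A,d)$ first becomes live, $M_\xi$ is the least
diagram with $M_\xi|_A\ge d$. The following rules are applied to live indices
until nothing changes.
\begin{itemize}
\item[(R1)] If a clause of $S_j$ has a positive literal, and the atoms of its
negative literals hold in $M_\xi=(\tau,p)$, make the positive literal hold. For
$t\in D_\xi\cap V_j$: if $t\in p^l$, add $I_l$ to $\tau(t)$; if $I_l\in\tau(t)$,
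keep in each $\Lambda_i$ only the maps $\lambda$ with $\lambda(t)\in N_i^l$.
\item[(R2)] For $c\in K$, add the type of $c$ in $M_\xi$ to its type in
$M_{\xi'}$.
\item[(R3)] For $j,A,\rho$ as in (C3), make $\xi'=(j,A,\rho^*M_\xi)$ live. Then
raise $M_\xi$ so that $\rho^*M_\xi\ge M_{\xi'}|_A$.
\item[(R4)] Let $2\le j\le n$, and let $t_i$ have type $\tau_i$ in $M_{\xi_i}$ for
$1\le i\le j$. Make $\xi'=[\tau_1,\ldots,\tau_j]$ live. Then for each $i$ add the
type of $z_i$ in $M_{\xi'}$ to the type of $t_i$ in $M_{\xi_i}$.
\end{itemize}
Each change makes a state live or strictly increases a diagram, and an applicable
rule can be found in exponential time. So saturation takes exponential time. At
the end let $\A$ consist of $0$ and the live states $\xi=(j,A,d)$ with
$M_\xi|_A=d$.

\begin{lemma}
\label{lem:horn}
If $S$ has a model, then for some $\N$ and $p_K$ the set $\A$ and the diagrams
$M_\xi$, $\xi\in\A$, form a certificate.
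\end{lemma}
\begin{proof}
Horn clauses, and the property of being a subspace, are preserved by direct
products. So by Lemma~\ref{lem:pat} we may take a model $H$ whose frame has
$R=0$. Use its $\N$, and let $p_K$ be the pattern of the evaluation map $K\to H$.
Say that a valuation $\alpha$ \emph{fits} $(j,A,d)$ if $d\le\diag_A(\alpha)$. The
empty valuation fits $0$. We show that every live $\xi$ satisfies:
\begin{itemize}
\item[(i)] some valuation fits $\xi$;
\item[(ii)] $M_\xi\le\diag_{D_\xi}(\alpha)$ for every $\alpha$ that fits $\xi$.
\end{itemize}
For free states (i) follows from Lemma~\ref{lem:pat}(b). Property (ii) holds
whenever an index becomes live. Rule (R1) preserves (ii) because $H$ is a model
and by Lemma~\ref{lem:pat}(a). Rule (R2) preserves it because, by (i) and (ii),
the atoms that it copies are true in $H$.

For (R3), let $\alpha$ fit $\xi$. By (ii) and~(\ref{eq:pull}), $\rho\alpha$ fits
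$\xi'$, which gives (i) for $\xi'$. By (ii) for $\xi'$ we have
$M_{\xi'}|_A\le\rho^*\diag_{D_\xi}(\alpha)$. So the raised diagram is still at
most $\diag_{D_\xi}(\alpha)$.

For (R4), take any valuations $\alpha_i$ that fit the $\xi_i$, and send $z_i$ to
the value of $t_i$ under $\alpha_i$. This valuation fits $\xi'$. By (ii) for
$\xi'$, the predicates added to the type of $t_i$ are true of that value. This
completes the proof of (i) and (ii).

By induction on the steps, the restriction to $K$ of the pattern of each $M_\xi$
is at least $p_K$. By (i) and (ii) it is at most $p_K$. Together with (R2) this
gives (C2). Clauses without a positive literal hold in $M_\xi$ by (i) and (ii).
The rest of (C1) follows from (R1) and the definition of $\A$.

It remains to see that the states $\xi'=(j,A,d)$ required by (C3)--(C5) are in
$\A$. They are live, and $M_{\xi'}|_A\ge d$, so we need $M_{\xi'}|_A\le d$. For
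(C3) this holds because (R3) changes nothing. For (C4) it holds because (R4)
changes nothing and the pattern on $K$ is $p_K$. For a free state,
Lemma~\ref{lem:pat}(b) gives $\alpha$ with $\diag_A(\alpha)=d$, and (ii) applies.
\end{proof}

There are exponentially many choices of $\N$ and $p_K$. We saturate for each of
them, and accept if some result is a certificate. This is correct by
Lemmas~\ref{lem:sound} and~\ref{lem:horn}. Hence:

\begin{theorem}
\label{th:horn}
For $0\le m\le3$, satisfiability modulo XOR for the class $\D_m\Horn$ is
DEXPTIME-complete.
\end{theorem}

Theorem~\ref{th:hard} supplies the matching lower bound for protocols.

\begin{theorem}
\label{th:secrecy}
With XOR, a bounded number of nonces and an unbounded number of sessions, secrecy
is DEXPTIME-complete both for protocols with single blind copying and for all
admissible protocols.
\end{theorem}

\section{Beyond the Class: Undecidability}
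\label{sec:undec}

Four subspaces can describe a linear operator, and this is enough to count.
Encoding operators by subspaces is an old idea, used for instance for the word
problem of modular lattices~\cite{hutchinson,lipshitz}.

\begin{theorem}
\label{th:four}
Satisfiability for $\D_4\Horn$ is undecidable, even if all clauses other than the
four XOR clauses have at most one variable.
\end{theorem}
\begin{proof}
Consider nondeterministic machines with two integer counters, initially zero.
Each transition adds $\pm1$ to a counter or requires a counter to be zero.
Reachability of a control point $q_f$ from $q_0$ is undecidable for these
machines. Indeed, halting is undecidable for Minsky's machines with one positive
register that is multiplied by constants and conditionally divided by
constants~\cite[Chapter~14]{minsky}. Each branch of an instruction replaces a
value $cv+r$, $v\ge0$, by $c'v+r'$, for constants $c,r,c',r'$. To simulate it,
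subtract $r$ from the first counter. Any number of times, subtract $c$ from the
first counter and add $c'$ to the second. Test the first counter for zero. Move
the second counter back by a similar loop and zero test, and add $r'$.

Take the XOR clauses of $I_1,\ldots,I_4$, and the clauses $I_1(a)$ and $I_2(b)$.
For $i\in\{1,2\}$ and $j,k\in\{1,2,3,4\}$ with $j\ne i$, add
\[
I_i(g_{ij}(x)),\qquad I_j(x+g_{ij}(x)),\qquad I_k(x)\lor -I_i(x)\lor -I_j(x).
\]
In any model the $I_k$ are subspaces. Modulo their common intersection, $I_i$ and
$I_j$ are complementary, and $g_{ij}$ induces the projection onto $I_i$ along
$I_j$. We argue in this quotient. For $j=3,4$ the maps $g_{2j}:I_1\to I_2$ and
$g_{1j}:I_2\to I_1$ are mutually inverse. So $\varphi=g_{13}g_{24}$ is an
automorphism of $I_1$, and $\psi=g_{24}g_{13}$ is an automorphism of $I_2$.
Represent the counter values $(v,w)$ by $\varphi^va+\psi^wb$. The four counter
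updates are then computed by the following terms, where brackets after unary
symbols are omitted:
\[
\begin{array}{ll}
t_1^+=g_{13}g_{24}g_{12}x+g_{21}x,\qquad & t_1^-=g_{14}g_{23}g_{12}x+g_{21}x,\\[2pt]
t_2^+=g_{12}x+g_{24}g_{13}g_{21}x, & t_2^-=g_{12}x+g_{23}g_{14}g_{21}x.
\end{array}
\]
For a transition from $q$ to $q'$ that adds $\pm1$ to counter $i$, add the clause
$P_{q'}(t_i^\pm)\lor -P_q(x)$. For a zero test of the first counter add
$P_{q'}(x)\lor -P_q(x)\lor -I_2(x+a)$, and for the second counter use
$-I_1(x+b)$ as the last literal. Finally add $P_{q_0}(a+b)$ and $-P_{q_f}(x)$.

By induction on runs, if $(q,v,w)$ is reachable then in every model $P_q$ holds
of an element whose class is $\varphi^va+\psi^wb$. So there is no model if $q_f$
is reachable. Otherwise take the space with basis $a_v,b_v$ ($v\in\mathbb Z$).
Let $I_1,I_2,I_3,I_4$ be spanned by the vectors $a_v$, by the $b_v$, by the
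$a_v+b_v$ and by the $a_v+b_{v+1}$ respectively. Interpret the $g_{ij}$ as the
projections, $a$ as $a_0$ and $b$ as $b_0$. Let $P_q$ be the set of all $a_v+b_w$
with $(q,v,w)$ reachable. This is a model.
\end{proof}

That syntactic restrictions are needed in the presence of XOR was already noted
in~\cite{svxor}. Each of our three conditions is needed, even without XOR
clauses.

\begin{theorem}
If any one of (V1), (V2), (V3) is removed from the definition of covering
literals, then satisfiability for $\D_0\Horn$ becomes undecidable.
\end{theorem}
\begin{proof}
Let $e$ be $0$, or $x+x'+y+y'$, or $g(x,x',y,y')+g(x',x,y',y)$. Put
$F=f(x,x',y,y')$ and
\[
F_1=f(s(x,e),s(x',e),y,y'),\qquad F_2=f(x,x',s(y,e),s(y',e)).
\]
For the three choices of $e$, the terms $F_1,F_2$ violate only (V1), only (V2)
and only (V3) respectively. Each $e$ vanishes when $x=x'$ and $y=y'$.

We simulate a two-counter machine over the natural numbers~\cite{minsky}. Let
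$\overline 0=0$ and $\overline{v+1}=s(\overline v,0)$, and encode counter values
$(v,w)$ by $f(\overline v,\overline v,\overline w,\overline w)$. An increment of
counter $i$ gives $P_{q'}(F_i)\lor -P_q(F)$, and a decrement gives
$P_{q'}(F)\lor -P_q(F_i)$. A zero test gives $P_{q'}(t)\lor -P_q(t)$, where $t$
is $f(0,0,y,y)$ or $f(x,x,0,0)$. If an instance of $F$ or $F_i$ is an encoding,
then $x=x'$ and $y=y'$ in that instance, so $e$ vanishes. Starting from
$P_{q_0}(f(0,0,0,0))$, the clauses therefore derive exactly the reachable
configurations. Adding $-P_{q_f}(x)$ makes the set unsatisfiable iff the machine
halts.
\end{proof}

\section{Conclusion}

The bounds that Seidl and Verma proved for flat and one-variable clauses remain
true modulo XOR and for covering literals with any number of variables. This
lowers the upper bound for secrecy with single blind copying and XOR from
3-DEXPTIME to the optimal DEXPTIME. The classes $\D_m$ are classified for every
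$m$: they are NEXPTIME-complete up to $m=3$, with DEXPTIME-complete Horn
fragments, and undecidable from $m=4$ on. Our procedures enumerate states and are
not meant to be efficient in practice. We have not examined partial relaxations
of (V1)--(V3), such as allowing a variable plus a constant inside a covering
literal.

\appendix

\section{Proofs of Section~\ref{sec:terms}}
\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:eval}]
(a) If $C$ has a single variable $x$, then $j=1$ and $x\theta=z_1+c$ with
$c\in K$. This substitution has the inverse $z_1\mapsto x+c$. So it is injective
on terms in $x$ and keeps non-ground terms non-ground, and the claims follow by
induction on subterms.

If $C$ has several variables, then by (N1) each subterm is a variable, or the sum
of an element of $K$ and of non-ground standard terms with distinct head symbols.
Distinct head symbols prevent cancellation under $\theta$. By (V1), a standard
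subterm of rank $1$ has every variable of $C$ as an argument, so its image
contains all of $Z_j$. By induction the image of every non-ground standard
subterm is in $B_j$, and the image of every subterm is in $T_j$.

(b), (c) We prove the claims for terms of rank at most $r$, by induction on $r$.
The terms of rank $0$ in $T_j$ are those of $E_j$, and for them the claims follow
from the definition of nodes. Let $b\in B_j$ have rank $r+1$. The greatest height
of an argument of $b\nu$ is $h+r$. For $r>0$ this is the induction hypothesis,
and for $r=0$ it holds because all of $Z_j$ occurs in $b$. Since $h\ge1$, the
term $b\nu$ is not in $G$, and its height is $h+r+1$. Distinct members of $B_j$
of rank at most $r+1$ have distinct values, because their arguments have rank at
most $r$.

Now let $t=b_1+\cdots+b_k+e$ have rank at most $r+1$, with distinct $b_i\in B_j$
and $e\in E_j$. Then the $b_i\nu$ are exactly the summands of $t\nu$ of height
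greater than $h$. This gives the height of $t\nu$. It also shows that $t\nu$
determines the $b_i$, and then $e$. The claim about subterms follows from the
claim about summands, by descending through arguments.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:match}]
Fix a non-ground clause $C\in S$, and let $\Gamma$ be the set of its non-ground
standard subterms. Call $\sigma$ \emph{regular} if $s\sigma\notin G$ for all
$s\in\Gamma$, and if distinct members of $\Gamma$ that are summands of the same
subterm have distinct values under $\sigma$. Write $\sigma=\theta\nu$, where
$\nu$ is the node of the tuple of values of $\sigma$. If $\nu$ is not the root
then $\sigma$ is regular by Lemma~\ref{lem:eval}. So an irregular $\sigma$ takes
all its values in $K$.

\emph{There are at most $n^2$ irregular substitutions.} Let $\sigma$ be
irregular. Suppose first that $C$ has several variables. By (V3), $s\sigma\in G$
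for some $s\in\Gamma$, and we choose such an $s$ of least rank. The arguments of
$s\sigma$ are in $K$. If an argument of $s$ had a summand $r\in\Gamma$, then
$r\sigma$ would be outside $G$ by minimality. It would not be cancelled, by (V2)
and (V3), which is a contradiction. So $s$ has rank $1$, and has every variable
of $C$ as an argument. Hence the pair $(s,s\sigma)\in\Gamma\times G$ determines
$\sigma$.

Suppose next that $C$ has the single variable $x$. There are $s\in\Gamma$ and
$s'\in\Gamma\cup G$ with $s\ne s'$ and $s\sigma=s'\sigma$. Choose them so that
the greater of their ranks is least. They have the same head symbol, and at some
position they have arguments $t\ne t'$ with $t\sigma=t'\sigma$. So $e=t+t'$ is
non-zero and $e\sigma=0$. Suppose that $e$ had a summand $r\in\Gamma$. As
$x\sigma\in K$, the term $r\sigma$ would have to cancel against a member of $G$
or against the value of another summand of $e$ in $\Gamma$. This contradicts
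minimality. So $e$ has rank $0$, which forces $e=x+x\sigma$. Hence the pair
$(t,t')$ of subterms of $S$ determines $\sigma$.

\emph{For each $s\in\Gamma$, at most $n$ regular substitutions satisfy
$s\sigma=w$.} Let $\sigma$ be regular. By induction on $\rk(s)$ we have
$\hgt(s\sigma)=\hgt(\sigma)+\rk(s)$, and $r\sigma$ is a subterm of $s\sigma$ for
every subterm $r\in\Gamma$ of $s$. Indeed, a member of $\Gamma$ of rank $1$ has,
for each variable $x$ of $C$, an argument in $x+K$. Its other arguments are in
$K$, and its value is not in $G$. In the induction step, the summands from
$\Gamma$ of an argument of $s$ have distinct values of height greater than
$\hgt(\sigma)$, so none of them is cancelled.

Consequently all regular solutions of $s\sigma=w$ have the same height $h$. Fix
one of them, $\sigma_0$, and a subterm $r\in\Gamma$ of $s$ of rank $1$. For any
regular solution $\sigma$, the term $r\sigma$ is a standard subterm of
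$w=s\sigma_0$ of height $h+1$. By~(\ref{eq:skeleton}) it is one of at most $n$
terms, and it determines $\sigma$.

Summing over all clauses, there are at most $n^3$ irregular pairs $(C,\sigma)$,
and at most $n^2$ regular pairs as in the statement.
\end{proof}

\end{document}
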